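\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={5.5in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{The connectedness locus of unicritical correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_\beta$ be the set of parameters $c$ for which the holomorphic correspondence $(w-c)^q=z^p$ has a connected filled Julia set. We prove that $M_\beta$ is connected for all integers $p>q\ge 2$, extending the theorem of Douady and Hubbard on the Mandelbrot set. For all but finitely many of these pairs, we also prove that $M_\beta$ is locally connected and is the closure of its interior. The main tool is a logarithm, defined canonically outside $M_\beta$, which records how the filled Julia set is linked with its rotations about the critical value.
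\end{abstract}

\tableofcontents

\section{Introduction}

Fix integers $p>q\geq 1$, not necessarily coprime, and put $\beta=p/q$. The equation
\begin{equation}\label{family}
(w-c)^q=z^p
\end{equation}
defines a multifunction $\f_c:z\mapsto w$, with critical point $0$ and critical value $c$. Its \emph{filled Julia set} $K_c$ consists of the points having at least one bounded forward orbit. Following Siqueira \cite{S22}, we consider the \emph{connectedness locus} and the \emph{Multibrot set},
$$M_\beta=\{c: K_c \text{ is connected}\},\qquad M_{\beta,0}=\{c: 0\in K_c\}.$$
Both depend on the pair $(p,q)$, and both are the Mandelbrot set when $(p,q)=(2,1)$.

The family \eqref{family} was introduced by Siqueira and Smania \cite{SS17}. In \cite{S22} it is shown that $M_{\beta,0}\subset M_\beta$, and the topology of $M_\beta$ is singled out for its bearing on the classification of these correspondences. The model is the quadratic family, where the Mandelbrot set is connected and its local connectivity implies the density of hyperbolicity \cite{DH}. Subsequent work has dealt with the dimension of Julia sets \cite{S23} and with the structure of $M_{\beta,0}$ near Misiurewicz points \cite{S25,MS26}. As noted in \cite{S23}, little was known about $M_\beta$. This paper determines its basic topological properties.

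\subsection{Connectedness.}
For $q=1$ the set $M_\beta$ is connected, by the argument of Douady and Hubbard \cite{DH}. That argument starts from the fact that $K_c$ is connected exactly when the critical orbit is bounded, and evaluates the B\"ottcher map at the critical value. For $q\ge2$ the critical point has many orbits, escaping at different rates, and $K_c$ can be connected even though all of them escape. These are the \emph{Carpets} of \cite{BLS}. Nevertheless the conclusion survives. The following result is restated as Theorem \ref{conn}.

\begin{thm}[Connectedness]\label{A}
For all integers $p>q\geq2$, the connectedness locus $M_\beta$ is compact and connected.
\end{thm}

\subsection{Local connectivity.}
Our second result is the analogue of the MLC conjecture. It involves an absolute constant $p_0\ge5$, which we do not compute, and it applies to the pairs $p>q$ satisfying one of the conditions
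\begin{equation}\label{pairs}
q\ge6;\qquad q=5,\ p\ge8;\qquad q=4,\ p\ge 11;\qquad q=3,\ p\ge27;\qquad q=2,\ p\ge p_0.
\end{equation}
These are all the pairs $p>q\geq2$ with finitely many exceptions.

\begin{thm}[Local connectivity]\label{B}
For every pair in \eqref{pairs}, the set $M_\beta$ is locally connected and is the closure of its interior.
\end{thm}

In particular $M_\beta$ is arcwise connected for these pairs. We do not settle the remaining pairs, among them $(3,2)$ and $(4,2)$. For every pair, however, we prove local connectivity at each $c\in M_\beta$ which lies in the unbounded component of $\C-K_c$ (Theorem \ref{lc}).

\subsection{The boundary of the connectedness locus.}
In a polynomial family, connectedness of the Julia set can only be lost through a bifurcation of a critical orbit. The correspondences \eqref{family} behave differently, and this is what makes Theorem \ref{B} accessible.

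\begin{thm}[Boundary parameters]\label{C}
For every pair in \eqref{pairs}, the set $M_{\beta,0}\cap\partial M_\beta$ is empty if $q\geq3$, and totally disconnected if $q=2$. In particular $M_\beta\ne M_{\beta,0}$.
\end{thm}

Parameters outside $M_{\beta,0}$ are hyperbolic \cite{S22}. Thus $\partial M_\beta$ consists of hyperbolic parameters, apart from a totally disconnected set when $q=2$. That set need not be empty. If $q=2$, $p$ is even and $c^{p-2}=4$, then $0\mapsto c\mapsto -c\mapsto -c$ is a bounded orbit (these are the tips of \cite{MS26}), while Theorem \ref{dich} shows that no parameter of larger modulus belongs to $M_\beta$.

\subsection{Iterated function systems.}
The closest earlier results concern the pairs of similarities $z\mapsto\lambda z\pm1$ of Barnsley and Harrington \cite{BH}. Bousch \cite{Bousch} proved that their connectedness locus is connected and locally connected; see also Odlyzko and Poonen \cite{OP}, and Nakajima \cite{Nak} for fractal $n$-gons. Calegari, Koch and Walker \cite{CKW} proved Bandt's conjecture \cite{Bandt} that its interior is dense away from the real axis. These proofs use the fact that every point of the attractor is a power series in the parameter. In the family \eqref{family} the points of $K_c$ are not single-valued functions of $c$, because backward orbits branch whenever they meet the critical value.

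We argue as follows. Let $\rho_c$ be the rotation about $c$ by the angle $2\pi/q$. Then $K_c$ is connected if and only if it meets one of the sets $\rho_c^j(K_c)$, $0<j<q$. Otherwise $K_c$ is a Cantor set, but it still lies in a natural continuum $S_c$ which contains $0$ and is disjoint from its rotations. This yields a branch of
$$\log\frac{x-\rho_c^j(y)}{0-\rho_c^j(0)},\qquad x,y\in K_c,$$
which is continuous over the whole complement of $M_\beta$. Theorem \ref{A} follows by summing it over all backward orbits and applying the argument principle. The use of winding numbers at the last connected level of an approximation is inspired by Kahn's proof that the Mandelbrot set is connected \cite{Kahn}.

A local version of this argument gives local connectivity wherever $K_c$ does not contain or surround $c$. At the same parameters we produce interior points by the method of traps of \cite{CKW}. It remains to control the boundary parameters at which $K_c$ does contain or surround $c$. For $q\geq3$ there are none in the range \eqref{pairs}. For $q=2$ and large $p$, we show that a critical orbit which enters the unit disk forces $K_c$ to cross $\rho_c(K_c)$.

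The main notation is collected in Appendix \ref{symbols}.

\section{First steps: separated sets}

From now on $p>q\geq2$. We write $\omega=e^{2\pi i/q}$, $\zeta=e^{2\pi i/p}$, $B_r=\{|z|<r\}$ and
$$\rho_c(w)=c+\omega(w-c).$$
The images of a point under $\f_c$ form an orbit of $\rho_c$, and $\f_c^{-1}(A)=\{z: z^p\in (A-c)^q\}$. Images and preimages, counted with multiplicity, depend continuously on the point and on $c$.

Let $r(c)\geq1$ be the largest root of $t^\beta=t+|c|$. If $|z|>r(c)$, then every orbit of $z$ increases in modulus and tends to infinity. Hence $K_c\subset\ol B_{r(c)}$. Note that $\f_c^{-1}(K_c)=K_c=\zeta K_c$, and that
\begin{equation}\label{rc}
|c|\le r(c)\iff |c|^{\beta-1}\le2 .
\end{equation}

A \emph{continuum} is a nonempty compact connected set. The \emph{hull} $\wh A$ of a compact set $A\subset\C$ is the union of $A$ with the bounded components of $\C-A$, and $A$ is \emph{full} if $\wh A=A$. We use the following standard facts of plane topology.
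\begin{itemize}[noitemsep]
\item Two disjoint continua have disjoint hulls, unless one of them lies in a bounded complementary component of the other.
\item Cantor sets and finite disjoint unions of full continua are full.
\item Taking hulls commutes with decreasing intersections.
\item A full continuum has arbitrarily small neighbourhoods which are Jordan domains.
\end{itemize}
The argument principle will be used in this form: \emph{if $N$ is a bounded open set, $h$ is holomorphic near $\ol N$, and $h|_{\partial N}$ has a continuous logarithm, then $h$ has no zero in $N$.}

\begin{defi}
A set $A$ is \emph{separated} (at the parameter $c$) if $A\cap\rho_c^j(A)=\emptyset$ for $0<j<q$. In particular, a separated set does not contain $c$.
\end{defi}

\begin{lem}[Preimages]\label{pre}
Let $A\subset\C$ be compact.
\begin{enumerate}[noitemsep,label=$(\alph*)$]
\item The set $\f_c^{-1}(\wh A)$ is contained in the hull of $\f_c^{-1}(A)$.
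\item If $A$ is a separated continuum, then so is $\wh A$. For any branch of $\log(w-c)$ on $\wh A$, the maps
\begin{equation}\label{phi}
\phi_{i,c}(w)=\zeta^i\exp\bigl(\beta^{-1}\log(w-c)\bigr),\qquad 1\le i\le p,
\end{equation}
are injective on $\wh A$ and have disjoint images, whose union is $\f_c^{-1}(\wh A)$.
\item If $A$ is a continuum which is not separated, then $\f_c^{-1}(A)$ is a continuum, and its hull contains $\{|z|\le\dist(c,A)^{1/\beta}\}$.
\end{enumerate}
\end{lem}

\begin{proof}
$(a)$ If $H$ is a bounded component of $\C-A$, then $\f_c^{-1}(H)$ is a bounded open set whose boundary lies in $\f_c^{-1}(A)$.

$(b)$ The maximum of $|w-c|$ is the same on $A$ and on $\rho_c^j(A)$. So neither set lies in a bounded complementary component of the other, and their hulls are disjoint. If $\phi_{i,c}(w)=\phi_{k,c}(w')$, then $(w-c)^q=(w'-c)^q$. This forces $w=w'$, and then $i=k$.

$(c)$ Put $A'=(A-c)^q$ and $Y=\f_c^{-1}(A)$. Suppose that $0\notin\wh{A'}$. Then there is a continuous $q$-th root $s$ on $A'$, and the root of unity $(w-c)/s((w-c)^q)$ is constant on $A$. So $(w-c)^q$ is injective and nonzero on $A$, which means that $A$ is separated. Therefore $0\in\wh{A'}$, and $0\in\wh Y$ by the argument of $(a)$. The open disk of radius $\dist(c,A)^{1/\beta}$ about $0$ misses $Y$, so its closure lies in $\wh Y$.

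The map $z\mapsto z^p$ from $Y$ to $A'$ is open and closed, so it sends each nonempty open and closed subset of $Y$ onto $A'$. Hence $Y$ has at most $p$ components, and multiplication by $\zeta$ permutes them transitively. As in $(b)$, their hulls are disjoint. One of these hulls contains $0$, and by symmetry all of them do. So there is only one component.
\end{proof}

\subsection{The connectedness criterion.}
Let $\mathcal P$ be an open disk of parameters centred at $0$. Choose $R\geq 10$ so large that, for all $c\in\mathcal P$, we have $R/2>\max(|c|,r(c))$ and $\f_c^{-1}(\ol B_R)\subset B_{R/2}$. Define
$$E_0(c)=\ol B_R,\qquad E_1(c)=\ol B_{R/2},\qquad E_{m+2}(c)=\f_c^{-1}(E_m(c)).$$
The sets $\mathcal E_m=\{(c,z):z\in E_m(c)\}$ are closed in $\mathcal P\times\C$, and by induction $\mathcal E_{m+1}\subset\inte\mathcal E_m$. Moreover $K_c=\bigcap_mE_m(c)$. We record two consequences.
\begin{enumerate}[noitemsep,label=(S\arabic*)]
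\item If $E_m(c_0)$ is separated, then $E_m(c)$ is separated for all $c$ near $c_0$.
\item If $E_{m+1}(c_0)$ is not separated, then $E_m(c)$ is not separated for all $c$ near $c_0$.
\end{enumerate}
By Lemma \ref{pre}$(a)$ we also have
\begin{equation}\label{inv}
\f_c^{-1}\bigl(\wh{E_m(c)}\bigr)\subset\wh{E_{m+2}(c)}\subset\inte\wh{E_m(c)}.
\end{equation}
The sets $E_0(c)$ and $E_1(c)$ contain $c$, so they are not separated. Lemma \ref{pre}$(c)$ and induction give:
\begin{enumerate}[noitemsep,label=(S3)]
\item If $E_{m-2}(c)$ is not separated, then $E_m(c)$ is a continuum whose hull contains $0$.
\end{enumerate}

The next result agrees with the description of filled Julia sets announced in \cite{BLS}.

\begin{thm}[Dichotomy]\label{dich}
If $K_c$ is not separated, then it is a continuum. If it is separated, then it is a Cantor set. The set $M_\beta$ is compact and contains $0$.
\end{thm}

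\begin{proof}
Take $\mathcal P$ containing $c$. If $K_c$ is not separated, then no $E_m(c)$ is, and $K_c$ is a continuum by (S3).

If $K_c$ is separated, then so is some $E_m(c)$, by compactness. For the least such $m$, the hull of $E_m(c)$ is a separated continuum, by (S3) and Lemma \ref{pre}$(b)$. By \eqref{inv} it lies in a Jordan domain $U$ such that $\ol U$ is separated and $\f_c^{-1}(\ol U)\subset U$. The maps \eqref{phi} contract the hyperbolic metric of $U$ uniformly, and their images have disjoint closures. Since $K_c=\bigcup_i\phi_{i,c}(K_c)$, the set $K_c$ is their attractor, which is a Cantor set.

By (S1), $M_\beta$ is closed. It is bounded because $r(c)=o(|c|)$, so that $\ol B_{r(c)}$ is separated when $|c|$ is large. Finally $0\in K_0$, so $K_0$ is not separated.
\end{proof}

From now on $\mathcal P$ is a fixed disk containing $M_\beta$, which we may enlarge at will, and $\Omega=\mathcal P-M_\beta$. For $c\in\Omega$, let $m(c)\geq2$ be the least $m$ such that $E_m(c)$ is separated, and put
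$$S_c=\wh{E_{m(c)}(c)}.$$
This is a full separated continuum, and
\begin{equation}\label{Sc}
\{0\}\cup K_c\subset S_c,\qquad \f_c^{-1}(S_c)\subset S_c .
\end{equation}

\begin{lem}[Rings]\label{ring}
Let $I$ be a compact set with nonempty interior. If $\partial I\subset\f_c^{-n}(I)$ for some $n\geq1$, then $c\in M_\beta$.
\end{lem}

\begin{proof}
The set $I$ lies in the hull of $\f_c^{-n}(I)$. By Lemma \ref{pre}$(a)$ and induction, it lies in the hull of $\f_c^{-kn}(I)$ for every $k$. For each $m$, these preimages are eventually contained in $E_m(c)$. Hence $I\subset\wh{K_c}$, and $K_c$ is not a Cantor set.
\end{proof}

\section{Connectedness}

For $c\neq0$ and $0<j<q$, put
$$F_j(c,x,y)=\frac{x-\rho_c^j(y)}{(\omega^j-1)c},\qquad\text{so that}\quad F_j(c,0,0)=1.$$
Let $c\in\Omega$. Then $S_c$ has a separated simply connected neighbourhood. Therefore $F_j(c,\cdot,\cdot)$ has a unique continuous logarithm $\Lambda_j(c,\cdot,\cdot)$ on $S_c\times S_c$ with $\Lambda_j(c,0,0)=0$. The set $S_c$ jumps as $c$ varies, but the logarithm does not.

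\begin{lem}[Canonical logarithm]\label{log}
Let $Q\subset\Omega$ be compact. For all large $m$, the functions $\Lambda_j$ are defined and continuous on $\{(c,x,y):c\in Q,\ x,y\in E_m(c)\}$.
\end{lem}

\begin{proof}
It suffices to find such an $m$ for a neighbourhood of each $c_0\in\Omega$. Take $m=m(c_0)$. Choose a Jordan domain $U\supset S_{c_0}$ and a disk $V\subset\Omega$ about $c_0$ such that, for all $c\in V$, the set $U$ is separated and contains $E_m(c)$. By (S2) we may also assume that $E_{m-2}(c)$ is not separated.

Since $V\times U\times U$ is simply connected, $F_j$ has a holomorphic logarithm $\Lambda^*$ there, with $\Lambda^*(c,0,0)=0$ for all $c\in V$. Let $c\in V$ and $A=\wh{E_m(c)}$. By (S3), $A$ is a continuum containing $0$. It lies in $U$, and it lies in $S_c$ because $m\geq m(c)$. So $\Lambda_j(c,\cdot,\cdot)$ and $\Lambda^*(c,\cdot,\cdot)$ are continuous logarithms of the same function on the connected set $A\times A$. They agree at $(0,0)$, hence everywhere on $A\times A$.
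\end{proof}

\begin{thm}\label{conn}
The set $M_\beta$ is a continuum.
\end{thm}

\begin{proof}
Suppose that $M_\beta$ is the disjoint union of two nonempty compact sets $M'$ and $M''$, with $0\in M''$. Choose an open set $N\Subset\mathcal P$ which contains $M'$ and whose closure misses $M''$. Then $\partial N\subset\Omega$ and $0\notin\ol N$. Fix $n$ such that Lemma \ref{log} holds for $Q=\partial N$ and $m=2n$.

Take $c_*\in M'$. By Theorem \ref{dich} there are $j$ and $x_*,y_*\in K_{c_*}$ with $F_j(c_*,x_*,y_*)=0$. Choose $a,b\in K_{c_*}$ such that $x_*\in\f_{c_*}^{-n}(a)$ and $y_*\in\f_{c_*}^{-n}(b)$, and put
$$P(c)=\prod_{x\in\f_c^{-n}(a)}\ \prod_{y\in\f_c^{-n}(b)}F_j(c,x,y).$$
Here each set of preimages consists of $p^n$ points, counted with multiplicity.

The power sums of the points of $\f_c^{-1}(w)$ are polynomials in $(c,w)$. By induction, the power sums of the points of $\f_c^{-n}(a)$ are polynomials in $c$, and likewise for $b$. Hence $P$ is a rational function with no pole in $\C-\{0\}$. By construction $P(c_*)=0$.

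On the other hand, the points $x$ and $y$ in the product belong to $E_{2n}(c)$. By Lemma \ref{log}, the function
$$c\longmapsto\sum_{x\in\f_c^{-n}(a)}\ \sum_{y\in\f_c^{-n}(b)}\Lambda_j(c,x,y)$$
is a continuous logarithm of $P$ on $\partial N$. This contradicts the argument principle.
\end{proof}

\section{Conformal iterated function systems}\label{ifs}

Let
$$X=\{c: c\in\wh{K_c}\}$$
be the set of parameters at which $K_c$ contains or surrounds the critical value. By \eqref{rc} and Theorem \ref{dich},
\begin{equation}\label{X}
M_{\beta,0}\subset X\subset M_\beta\cap\{|c|^{\beta-1}\le2\}.
\end{equation}
Throughout this section $c_0\in M_\beta-X$ is fixed and $K=K_{c_0}$. By Lemma \ref{pre}$(c)$, $0\in\wh K$.

\begin{lem}\label{model}
There are arbitrarily small Jordan neighbourhoods $U$ of $\wh K$ with the following property. For all $c$ in some closed disk $\ol V\subset\mathcal P$ about $c_0$,
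$$c\notin\ol U,\qquad \f_c^{-1}(\ol U)\subset U,\qquad K_c\subset U,\qquad\text{and}\quad S_c\subset U\ \text{ if } c\in\Omega.$$
\end{lem}

\begin{proof}
For large $m$, the hull of $E_m(c_0)$ is a continuum close to $\wh K$ which omits $c_0$. Let $U$ be a small Jordan neighbourhood of it. By \eqref{inv}, the first two properties hold at $c_0$, and hence nearby. For $c$ near $c_0$ we also have $E_m(c)\subset U$. By (S2), $E_{m-1}(c)$ is not separated, so $m(c)\geq m$ if $c\in\Omega$.
\end{proof}

Fix $U$, $V$ and a branch of $\log(w-c)$ on $\ol V\times\ol U$. The maps $\phi_{i,c}$ of \eqref{phi} then send $U$ into a fixed compact subset of $U$. For a word $\ii=i_1\ldots i_n$ in the letters $1,\dots,p$, write $\phi_{\ii,c}=\phi_{i_1,c}\circ\cdots\circ\phi_{i_n,c}$. By the Schwarz--Pick lemma there are $C>0$ and $\theta<1$ such that
\begin{equation}\label{contr}
\diam\phi_{\ii,c}(U)\le C\theta^n,\qquad c\in V.
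\end{equation}
For an infinite word $\sigma$, let $\sigma|n$ denote its first $n$ letters, and put $x_\sigma(c)=\lim_n\phi_{\sigma|n,c}(0)$. The functions $x_\sigma$ are holomorphic and uniformly bounded on $V$. The set $K_c$ consists of the points $x_\sigma(c)$, and $x_\sigma(c)\in\phi_{\sigma|n,c}(K_c)$.

By Theorem \ref{dich}, $M_\beta\cap V$ is the union of the zero sets of the functions
$$G_{j,\sigma,\tau}(c)=x_\sigma(c)-\rho_c^j(x_\tau(c)),\qquad 0<j<q.$$
If $c_0\in\partial M_\beta$, then none of these functions vanishes identically.

\subsection{Local connectivity.}
We say that a set is \emph{locally connected at} a point if the point has arbitrarily small connected relative neighbourhoods, not necessarily open. A set with this property at every point is locally connected in the usual sense.

\begin{thm}\label{lc}
For all $p>q\geq2$, the set $M_\beta$ is locally connected at every $c_0\in M_\beta-X$.
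\end{thm}

\begin{proof}
We may assume that $c_0\in\partial M_\beta$. If the assertion fails, there are a disk $W\Subset V$ about $c_0$ and points $c_k\to c_0$ of $M_\beta$, none of which lies in the component of $c_0$ in $M_\beta\cap\ol W$. This remains true when $W$ is reduced.

Each $c_k$ is a zero of some $G_k=G_{j,\sigma_k,\tau_k}$. Passing to a subsequence, we may assume that $j$ is fixed, $\sigma_k\to\sigma$ and $\tau_k\to\tau$. Then $G=G_{j,\sigma,\tau}$ vanishes at $c_0$. Reduce $W$ so that $G$ has no other zero in $\ol W$, and choose $n$ with $4C\theta^n<\min_{\partial W}|G|$. By \eqref{contr},
\begin{equation}\label{close}
\left|\frac{x-\rho_c^j(y)}{G(c)}-1\right|<\frac12\qquad\text{for } c\in\partial W,\ \ x\in\phi_{\sigma|n,c}(U),\ \ y\in\phi_{\tau|n,c}(U).
\end{equation}
Fix $k$ such that $c_k\in W$, $\sigma_k|n=\sigma|n$ and $\tau_k|n=\tau|n$.

Write $M_\beta\cap\ol W$ as a disjoint union of compact sets $M'\ni c_k$ and $M''\ni c_0$. Let $N'$ be an open neighbourhood of $M'$ whose closure misses $M''$, and put $N=N'\cap W$. Then $\partial N$ is covered by the compact sets $\partial W$ and $Q=\partial N'\cap\ol W$, and $Q\subset\Omega$. The function $G_k/G$ is holomorphic near $\ol N$ and vanishes at $c_k\in N$.

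On $\partial W$, the principal logarithm of $G_k/G$ is continuous, by \eqref{close}. On $Q$, Lemma \ref{log} provides the continuous logarithm
$$\Lambda_j\bigl(c,x_{\sigma_k}(c),x_{\tau_k}(c)\bigr)-\Lambda_j\bigl(c,x_\sigma(c),x_\tau(c)\bigr).$$
We claim that the two agree at every $c\in Q\cap\partial W$. The set
$$\phi_{\sigma|n,c}(S_c)\times\phi_{\tau|n,c}(S_c)$$
is connected, lies in $S_c\times S_c$ by \eqref{Sc}, and contains both pairs of points. On this set, $\Lambda_j(c,x,y)-\Lambda_j(c,x_\sigma(c),x_\tau(c))$ is a continuous logarithm of the quotient in \eqref{close}. It vanishes at one point, so it is the principal logarithm. This proves the claim.

Thus $G_k/G$ has a continuous logarithm on $\partial N$, which contradicts the argument principle.
\end{proof}

\subsection{Interior points.}

\begin{thm}\label{interior}
If $p\geq5$, then every $c_0\in M_\beta-X$ lies in the closure of $\inte M_\beta$.
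\end{thm}

We may assume that $c_0\in\partial M_\beta$. The proof needs two lemmas.

\begin{lem}\label{univ}
The maps $\phi_{i,c_0}$ are univalent on a neighbourhood of $\wh K$.
\end{lem}

\begin{proof}
Write $\ell_c(w)=\log(w-c)$ and $T=2\pi i/q$. Since the maps are locally univalent, it suffices to show that $\ell_{c_0}(\wh K)$ is disjoint from its translates by $kpT$, $k\geq1$. A continuum cannot surround a translate of itself, so it is enough to prove this for $\ell_{c_0}(K)$. Suppose that $\xi$ belongs to both $\ell_{c_0}(K)$ and $\ell_{c_0}(K)+kpT$.

Let $c\to c_0$ in $\Omega$, and put $A=\ell_c(S_c)$. Since $S_c$ is separated, the sets $A+nT$, $n\in\mathbb Z$, are pairwise disjoint. Form $A^*$ by attaching to $A$ a horizontal ray going left from a leftmost point, and one going right from a rightmost point. The sets $A^*+nT$ are still pairwise disjoint. Since $0<q<kp$, the set $A^*+qT$ separates $A$ from $A+kpT$.

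There are points of $A$ and of $A+kpT$ tending to $\xi$. The segment between them meets $A^*+qT$. Its real parts lie in the range of real parts of $A$, so it meets $A+qT$. By Lemma \ref{model}, $S_c$ accumulates only on $\wh K$. Hence $\xi\in\ell_{c_0}(\wh K)+2\pi i$. This is impossible, since $\xi\in\ell_{c_0}(\wh K)$ and $\exp$ is injective on $\ell_{c_0}(\wh K)$.
\end{proof}

We now take $U$ so small that the maps $\phi_{i,c_0}$ are univalent on $U$.

\begin{lem}\label{convex}
If $g:U\to\C$ is univalent, then $g(\wh K)$ is not convex.
\end{lem}

\begin{proof}
Suppose that $Q=g(\wh K)$ is convex. We shall show that $c_0\in\inte M_\beta$.

The map $z\mapsto g(\zeta g^{-1}(z))$ is conformal near $Q$, preserves $Q$, and has order $p$. So the tangent cone of $Q$ at $g(0)$ is invariant under rotation by $2\pi/p$, and $g(0)\in\inte Q$. Each point of $\partial Q$ therefore has an orbit of $p$ points, all with the same exterior angle. These angles add up to at most $2\pi$. Hence two outer unit normals at the same point make an angle of at most $2\pi/5$. By compactness, outer unit normals at sufficiently close points of $\partial Q$ have scalar product at least $1/4$.

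Let $d$ be the signed distance to $\partial Q$, positive inside $Q$. If $\nu$ is an outer unit normal at $x\in\partial Q$, then
\begin{equation}\label{depth}
d(x-t\nu)\geq t/4\qquad\text{for all small } t>0,\text{ uniformly in $x$ and $\nu$.}
\end{equation}
Indeed, put $y=x-t\nu$ and let $x_1\in\partial Q$ be nearest to $y$. Then $|x_1-x|\le2t$, and $x_1-y=d(y)\nu_1$ for an outer unit normal $\nu_1$ at $x_1$. So $d(y)=\langle x_1-x,\nu_1\rangle+t\langle\nu,\nu_1\rangle\geq t/4$.

Choose $n$ such that all the maps $\psi=g\circ\phi_{\ii,c_0}\circ g^{-1}$, with $\ii$ of length $n$, satisfy $|\psi'|\le1/8$ on $Q$. They send $Q$ into itself, by Lemma \ref{pre}$(a)$. Let $\epsilon>0$ be small and let $d(z)=\epsilon$. Write $z=z_0-\epsilon\nu$, where $\nu$ is an outer unit normal at $z_0\in\partial Q$. Since $\partial Q\subset g(K)$, we have $z_0=\psi(x)$ for one of the maps $\psi$ and some $x\in Q$.

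The function $\langle\psi(\cdot),\nu\rangle$ attains its maximum over $Q$ at $x$. So $x\in\partial Q$, and $\nu/\psi'(x)$ is an outer normal at $x$. Moreover $z=\psi(y)$ with $y=x-\epsilon\nu/\psi'(x)+O(\epsilon^2)$. By \eqref{depth}, $d(y)\geq2\epsilon-O(\epsilon^2)>\epsilon$.

Thus $I=g^{-1}(\{d\geq\epsilon\})$ satisfies $\partial I\subset\f_{c}^{-n}(\inte I)$ for $c=c_0$. By compactness of $\partial I$, the same holds for all $c$ near $c_0$. Lemma \ref{ring} gives $c_0\in\inte M_\beta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interior}]
Choose $G=G_{j,\sigma,\tau}$ with $G(c_0)=0$.

\step{Step 1: limit shapes.}
The univalent maps on $U$ normalised at $0$ form a compact family. By Lemma \ref{convex}, none of them sends $K$ into a line. So there is $\kappa>0$ such that, for every univalent $g$ on $U$, the width of $g(K)$ in each direction lies between $\kappa|g'(0)|$ and $\kappa^{-1}|g'(0)|$.

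Put $\lambda_n=|\phi_{\tau|n,c_0}'(0)|$, which decays exponentially. Let $k=k(n)=O(n)$ be the largest integer such that $|\phi'_{\sigma|k,c_0}(0)|\geq2\kappa^{-2}\lambda_n$. By Koebe's theorem, $|\phi'_{\sigma|k,c_0}(0)|=O(\lambda_n)$. Define
$$g_{n,c}=\frac{\phi_{\sigma|k,c}-x_\sigma(c)}{\lambda_n},\qquad h_{n,c}=\omega^j\,\frac{\phi_{\tau|n,c}-x_\tau(c)}{\lambda_n}.$$
Then
\begin{equation}\label{diff}
\phi_{\sigma|k,c}(x)-\rho_c^j(\phi_{\tau|n,c}(y))=G(c)+\lambda_n\bigl(g_{n,c}(x)-h_{n,c}(y)\bigr).
\end{equation}
Along a subsequence, $g_{n,c_0}$ and $h_{n,c_0}$ converge locally uniformly on $U$ to univalent maps $g$ and $h$. In every direction, $A=g(\wh K)$ is wider than $A'=h(\wh K)$.

The limits are the same if $c_0$ is replaced by parameters $c_n$ with $n|c_n-c_0|\to0$. Indeed, for a word $\ii$ of length $n$, the function $\log\phi'_{\ii,c}$ has a branch which is $O(n)$ on $V\times U$. By Cauchy's estimate in $c$, the ratio $\phi'_{\ii,c_n}/\phi'_{\ii,c_0}$ tends to $1$ uniformly. Furthermore, $g_{n,c}$ and $h_{n,c}$ vanish at points of the form $x_{\sigma'}(c)$, and these functions of $c$ are equicontinuous.

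\step{Step 2: a trap.}
The full continuum $A'$ is not convex, so it does not contain the boundary of its convex hull. Hence some support line of $A'$ contains two points $b,b'\in A'$ and, between them, a point $b_0\notin A'$. We describe the configuration as if this line were horizontal, with $A'$ below it.

Let $a$ be a highest and $a'$ a lowest point of $A$. Choose $t\in\C$ so that $a+t$ is directly below $b_0$, at a positive distance smaller than $\dist(b_0,A')$. Then:
\begin{itemize}[noitemsep]
\item the upward rays from $b$ and $b'$ miss $A+t$;
\item the upward ray from $a+t$ and the downward ray from $a'+t$ miss $A'$;
\item these four rays are disjoint, and the two pairs alternate at infinity.
\end{itemize}
These conditions persist under small perturbations. Consequently, let $Y$ and $Y'$ be continua in sufficiently small neighbourhoods of $A+t$ and $A'$. If $Y$ passes sufficiently near $a+t$ and $a'+t$, and $Y'$ passes sufficiently near $b$ and $b'$, then $Y\cap Y'\neq\emptyset$. Note that $a,a'\in g(K)$ and $b,b'\in h(K)$.

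\step{Step 3: conclusion.}
Since $G$ is not constant, there are parameters $c_n$ with $G(c_n)=\lambda_nt$ which tend to $c_0$ exponentially fast. We claim that $c_n\in\inte M_\beta$ for all large $n$ in the subsequence.

Otherwise, for infinitely many of these $n$, we can move $c_n$ slightly into $\Omega$ while keeping $G(c_n)/\lambda_n\to t$ and $n|c_n-c_0|\to0$. The continua $S_{c_n}$ accumulate only on $\wh K$, and they contain the sets $K_{c_n}$, which converge to $K$. By Steps 1 and 2, the continua
$$Y=g_{n,c_n}(S_{c_n})+G(c_n)/\lambda_n\qquad\text{and}\qquad Y'=h_{n,c_n}(S_{c_n})$$
intersect for large $n$. By \eqref{diff} and \eqref{Sc}, this means that $S_{c_n}$ is not separated, a contradiction.
\end{proof}

\section{The critical value and the boundary}

In view of Section \ref{ifs}, it remains to study $X\cap\partial M_\beta$.

\begin{thm}\label{bdry}
For every pair in \eqref{pairs}, the set $X\cap\partial M_\beta$ is empty if $q\geq3$, and totally disconnected if $q=2$.
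\end{thm}

The proof will be given in a sequence of lemmas.

\subsection{Round rings.}
For $0<v\le1/\sin(\pi/q)$, put
$$\mu(v)=v\cos(\pi/q)+\sqrt{1-v^2\sin^2(\pi/q)}.$$

\begin{lem}\label{disk}
For each such $v$, the set $M_\beta$ contains the disk $|c|^{\beta-1}\le v\,\mu(v)^{\beta-1}$.
\end{lem}

\begin{proof}
The function $v\mu(v)^{\beta-1}$ is continuous and tends to $0$ with $v$. So it suffices to treat the case of equality, where $|c|=s\mu(v)$ with $s=v^{1/(\beta-1)}$.

Let $|z|=s$. The $q$ values of $z^\beta$ are equally spaced and have modulus $sv$. One of them makes an angle of at most $\pi/q$ with $-c$. The corresponding image of $z$ has modulus at most $s|ve^{i\pi/q}-\mu(v)|=s$. Now apply Lemma \ref{ring} with $I=\ol B_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bdry} for $q\geq3$]
By \eqref{X} and Lemma \ref{disk}, it suffices to find $v$ with $v\mu(v)^{\beta-1}>2$. For $q\geq6$ take $v=2$, so that $\mu(v)\geq\sqrt3$. The other cases are as follows.
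$$\begin{array}{c|c|c|c|c}
\text{pairs}&\beta-1&v&\mu(v)&v\mu(v)^{\beta-1}\\ \hline
q=5,\ p\geq8&\geq0.6&1.6&>1.6&>2.1\\
q=4,\ p\geq11&\geq1.75&1.25&>1.35&>2.1\\
q=3,\ p\geq27&\geq8&0.7&>1.145&>2.06
\end{array}$$
\end{proof}

\subsection{Two branches.}
In this subsection $q=2$. The images of $z$ are $c\pm z^\beta$, and $\rho_c(w)=2c-w$. Asymptotic notation refers to $p\to\infty$, and $C$ denotes various absolute constants. Put $r_*=2^{1/(\beta-1)}=1+O(1/\beta)$.

We shall use an elementary observation.
\begin{quote}
$(\ast)$ Suppose that $|c|$ and $|z|$ are $1+o(1)$ and that $|z-c|\geq1$. Then the angle between $z$ and $c$, seen from $0$, is at least $\pi/3-o(1)$. For large $p$, the segment $[0,z]$ is at distance more than $3/4$ from $c$, and the points $c\pm s(z-c)$, $s\geq1$, are at distance more than $3/4$ from $[0,c]$.
\end{quote}

\begin{lem}[Crossing]\label{cross}
Let $p$ be sufficiently large. If some forward orbit $z_1=c,z_2,\ldots$ of the critical value has a point in $B_1$, then $c\in\inte M_\beta$.
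\end{lem}

\begin{proof}
The hypothesis is an open condition on $c$, so it suffices to prove that $c\in M_\beta$. Suppose, on the contrary, that there are counterexamples $c\notin M_\beta$ for a sequence of values $p\to\infty$. We pass to subsequences freely. The plan is to construct, in the hull of every $E_{2m}(c)$, a path which meets its own image under $\rho_c$.

\step{Step 1: inverse branches along the orbit.}
Let $z_n$ be the first point of the orbit in $B_1$. The points $z_1,\dots,z_n$ lie in $\ol B_{r(c)}$. So $|c|\le r_*$ by \eqref{rc}, and hence $r(c)\le r_*$. Lemma \ref{disk}, applied with arbitrarily small $v$, shows that $|c|\to1$. For $j<n$ we have
$$1\le|z_j|\le r_*,\qquad |z_{j+1}-c|=|z_j|^\beta\geq1.$$
We may assume that $|z_n|$ converges. If the limit is less than $1$, then $n\geq2$ and we put $k=n-1$. If the limit is $1$, we put $k=n$. In both cases we may assume that $c\to c_*$ and $z_k\to z_*$, with $|c_*|=|z_*|=1$. Put
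$$L=\sqrt{\log\beta},\qquad\delta=\max(0,1-|z_k|).$$

For $j\le k$, let $N_j$ be the open $\frac12$-neighbourhood of the segment $[0,z_j]$. For $j<k$, the convex set $N_{j+1}$ is at distance at least $1/4$ from $c$, by $(\ast)$. So there is a univalent branch $\psi_j$ of $\f_c^{-1}$ on $N_{j+1}$ with $\psi_j(z_{j+1})=z_j$. It satisfies $|\psi_j'|\le4/\beta$, so its image lies within $8/\beta$ of $z_j$. Therefore the maps
$$g_1=\operatorname{id},\qquad g_j=\psi_1\circ\cdots\circ\psi_{j-1}\quad(2\le j\le k)$$
are univalent on $N_j$, with
\begin{equation}\label{gj}
g_j(z_j)=c,\qquad |g_j-c|\le2(4/\beta)^{j-1}.
\end{equation}
By Koebe's theorem, the involution $\iota=g_k^{-1}\circ\rho_c\circ g_k$ is defined on a disk of definite radius about $z_k$. There it satisfies
\begin{equation}\label{iota}
\iota(z)=2z_k-z+O(|z-z_k|^2),\qquad\iota'(z)=-1+O(|z-z_k|).
\end{equation}

We may assume that $k=1$ for all $p$, or that $k\geq2$ for all $p$. In the first case, $\iota$ converges to $\iota_*(z)=2c_*-z$. In the second case, $g_{k-1}$ is asymptotically affine on the image of $\psi_{k-1}$. So $g_k-c$, suitably rescaled, converges near $z_*$ to $\Log\frac{z-c_*}{z_*-c_*}$, and $\iota$ converges to
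$$\iota_*(z)=c_*+\frac{(z_*-c_*)^2}{z-c_*}.$$
This M\"obius map sends the unit circle to its tangent line at $z_*$. In both cases,
\begin{equation}\label{out}
|\iota_*(z)|>1\qquad\text{if }|z|=1\text{ and } z\neq z_*\text{ is close to }z_*.
\end{equation}

\step{Step 2: two overlapping branches.}
The set $\f_c^{-1}(0)$ consists of $p$ points of modulus $|c|^{1/\beta}=1+o(1/\beta)$, whose arguments are spaced by $\pi/\beta$. For $a\in\f_c^{-1}(0)$, the map
$$\varphi_a(w)=a\exp\bigl(\beta^{-1}\Log(1-w/c)\bigr),\qquad |w|<|c|,$$
is a branch of $\f_c^{-1}$. Its values are within an angle $\pi/(2\beta)$ of $a$.

We claim that there are $a,a'\in\f_c^{-1}(0)$ tending to $z_*$, and points $u_0,u_0'$ in a fixed compact subset of $B_1$, such that
\begin{equation}\label{overlap}
\iota(\varphi_a(u_0))=\varphi_{a'}(u_0'),\qquad |\arg(a/z_k)|,\ |\arg(a'/z_k)|\ \geq\ 2L/\beta+\delta .
\end{equation}

Suppose first that $k=n-1$, so that $\delta=0$. Then $z_k=\varphi_b(z_n)$ for some $b\in\f_c^{-1}(0)$. Put $l=\lceil L\rceil$, $a=\zeta^lb$, $a'=\zeta^{-l}b$ and $u_0=z_n$. By \eqref{iota},
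$$\iota(\varphi_a(u_0))=\iota(\zeta^lz_k)=\zeta^{-l}z_k+o(1/\beta)=\varphi_{a'}(z_n+o(1)).$$
The angles in \eqref{overlap} are at least $(l-\frac12)\pi/\beta$, so the claim holds.

Suppose now that $k=n$. Put $s=1+\beta^{-3/2}$ and $\delta'=s-|z_k|=\delta+\beta^{-3/2}$. For $v=se^{i\vartheta}z_k/|z_k|$ with $\vartheta$ small, \eqref{iota} gives
$$|\iota(v)|=s-2\delta'+O(\delta'^2+\vartheta^2).$$
This is less than $s$ at $\vartheta=0$. By \eqref{out}, it exceeds $s$ at any fixed small $\vartheta>0$ when $p$ is large. So we can choose $\vartheta\to0$ with $|\iota(v)|=s$, and then necessarily $\vartheta\geq\sqrt{\delta'}/C$. Thus $v$ and $\iota(v)$ both make an angle of at least $\sqrt{\delta'}/C$ with $z_k$. This is of larger order than $2L/\beta+\delta$.

Consider the set of $t\in\mathbb R/\pi\mathbb Z$ for which $ve^{it/\beta}$ is within an angle $\pi/(4\beta)$ of a point of $\f_c^{-1}(0)$. It is a closed half-circle, and so is the corresponding set for $\iota(v)e^{-it/\beta}$. Choose $t\in[0,\pi]$ in both, and let $a,a'$ be the corresponding points of $\f_c^{-1}(0)$. By \eqref{iota},
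$$\iota(ve^{it/\beta})=\iota(v)e^{-it/\beta}+o(1/\beta).$$
Hence $ve^{it/\beta}=\varphi_a(u_0)$ and $\iota(ve^{it/\beta})=\varphi_{a'}(u_0')$, where $|u_0|$ and $|u_0'|$ are at most $2\sin(\pi/8)+o(1)<0.8$. The claim is proved.

We may assume that $u_0$ and $u_0'$ converge. Since $\iota'\to-1$ at points tending to $z_*$, and $a/a'\to1$, the maps
$$\chi=\varphi_{a'}^{-1}\circ\iota\circ\varphi_a$$
converge near $\lim u_0$ to a map $\chi_*$ for which $\Log(1-\chi_*(w)/c_*)+\Log(1-w/c_*)$ is constant. So $\chi_*$ is a M\"obius map with $\chi_*(\infty)=c_*$. It does not preserve $\{0,\infty\}$, so $w\chi_*'(w)/\chi_*(w)$ is not constant, and hence not real on any open set.

We can therefore fix $u$ near $\lim u_0$ such that $u$ and $u'=\chi_*(u)$ lie in $B_1-\{0\}$, and
\begin{equation}\label{transv}
\chi_*\text{ maps the radius through $u$ transversally to the radius through }u'.
\end{equation}
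Fix also $\varrho$ with $\max(|u|,|u'|)<\varrho<1$.

\step{Step 3: good paths and their preimages.}
Let $\gamma$ be a path in $\C-\{c\}$ starting at $0$. Let $\ell=\log(1-\gamma/c)$ be the continuous branch starting at $0$. We call $\gamma$ \emph{good} if
\begin{enumerate}[noitemsep,label=(G\arabic*)]
\item $\gamma$ stays within distance $1/10$ of the segment $[0,c]$;
\item $|\operatorname{Im}\ell|\le L+|\operatorname{Re}\ell|/L$ along $\gamma$;
\item $\gamma$ meets $\rho_c(\gamma)$.
\end{enumerate}
The disk $E_0(c)$ contains a good path: follow $[0,c]$ to a point near $c$, and then make half a turn about $c$.

We shall prove that, for large $p$, if $\wh{E_m(c)}$ contains a good path $\gamma$, then so does $H=\wh{E_{m+2}(c)}$. All estimates will be uniform in $m$ and $\gamma$. By induction and (G3), it will follow that $S_c$ is not separated. This contradiction will prove the lemma.

For $b\in\f_c^{-1}(0)$, the path $\eta_b=b\exp(\ell/\beta)$ starts at $b$ and lies in $\f_c^{-1}(\gamma)$. Let $y_b$ be a point of least modulus on it, so that $|y_b|=\dist(c,\gamma)^{1/\beta}$. By (G1) and (G3), $\dist(c,\gamma)\le1/10$, so $|y_b|<1$. Define $h_b$ to be the path which follows the segment $[0,y_b]$, and then follows $\eta_b$ backwards to $b$.

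By (G3), Lemma \ref{pre}$(c)$ and \eqref{inv}, the path $h_b$ lies in $H$. By (G1) and (G2), every nonzero point $z$ of $h_b$ satisfies
\begin{equation}\label{hair}
|z|\le1+C/\beta,\qquad|\arg(z/b)|\le L/\beta+\bigl|\log|z/b|\bigr|/L .
\end{equation}
In particular, $h_b$ stays within distance $o(1)$ of the segment $[0,b]$.

\step{Step 4: the new path.}
For $j<k$, put $\alpha_j=h_{b_j}$, where $b_j=\psi_j(0)\in\f_c^{-1}(0)$.

To define $\alpha_k$, choose points $b,b'\in\f_c^{-1}(0)$ whose arguments are nearest to those of $u$ and $u'$. Let $h$ and $h'$ be the paths $h_b$ and $h_{b'}$, stopped when they first reach modulus $\varrho$. With $a,a'$ as in \eqref{overlap}, let $\alpha_k$ follow $h_a$ and then $\varphi_a\circ h$, return to $0$ the same way, and then follow $h_{a'}$ and $\varphi_{a'}\circ h'$.

Each $\alpha_j$, $j\le k$, starts at $0$ and stays within distance $o(1)$ of $[0,z_j]$. For $j<k$, the path $g_j\circ\alpha_j$ ends at $g_j(\psi_j(0))=g_{j+1}(0)$. So we can form the concatenation
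$$\gamma'=(g_1\circ\alpha_1)\,(g_2\circ\alpha_2)\cdots(g_k\circ\alpha_k).$$
It starts at $0$. It lies in $H$, because $\f_c^{-1}(H)\subset H$. By \eqref{gj} it satisfies (G1).

For (G3), note that $h$ contains a subpath which crosses a fixed thin annulus about the circle $|w|=|u|$, and stays within distance $o(1)$ of the radius through $u$. The same holds for $h'$ and $u'$. By \eqref{transv} and the convergence $\chi\to\chi_*$, there are points $w$ on $h$ and $w'$ on $h'$ with $\chi(w)=w'$, provided $p$ is large. This equation says that $\rho_c(g_k(\varphi_a(w)))=g_k(\varphi_{a'}(w'))$. So $\gamma'$ satisfies (G3).

\step{Step 5: winding about the critical value.}
We claim that $\alpha_j$ avoids the ray $T_j=\{tz_j:t\geq1\}$, for each $j\le k$.

Let $j<k$. Then $|z_j|\geq1$, so $T_j$ misses the initial segment of $\alpha_j$. The images of $tz_j$ under $\f_c$ are $c\pm t^\beta(z_{j+1}-c)$. By $(\ast)$ and (G1), they do not lie on $\gamma$. So $T_j$ also misses $\eta_{b_j}$.

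Let $j=k$. A point $z$ of $h_a\cap T_k$ would satisfy $1-\delta\le|z|\le1+C/\beta$. By \eqref{hair}, this gives
$$|\arg(z_k/a)|\le L/\beta+(C/\beta+2\delta)/L<2L/\beta+\delta,$$
contrary to \eqref{overlap}. The path $\varphi_a\circ h$ stays within an angle $\pi/(2\beta)$ of $a$, so it misses $T_k$ as well. The same applies to $a'$, and the claim follows.

Hence $\arg(z-z_j)$ varies by less than $2\pi$ along $\alpha_j$. By compactness of univalent maps, the argument of $(g_j(z)-c)/(z-z_j)$ varies by at most $C$ on the $\frac14$-neighbourhood of $[0,z_j]$. So $\gamma'$ avoids $c$, and on its $j$-th piece the logarithm $\ell'=\log(1-\gamma'/c)$ satisfies $|\operatorname{Im}\ell'|\le Cj$. By \eqref{gj}, on the same piece we have $|\operatorname{Re}\ell'|\geq(j-1)L^2/2$. For large $p$,
$$Cj\le L+(j-1)L/2\qquad\text{for all } j\geq1,$$
so $\gamma'$ satisfies (G2). Thus $\gamma'$ is good, and the proof is complete.
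\end{proof}

Let $Z$ be the set of all $c\in X$ such that no forward orbit of $c$ has a point in $B_1$.

\begin{lem}\label{td}
If $p$ is sufficiently large, then $Z$ is totally disconnected.
\end{lem}

\begin{proof}
For $c\in Z$ we have $1\le|c|\le r_*$ and $K_c\subset\ol B_{r_*}$. If $|z|\geq1$, then $|c+z^\beta|^2+|c-z^\beta|^2\geq4$. So at most one image of $z$ lies in $\ol B_{r_*}$.

\step{Step 1: if $c\in Z$, then $c\in K_c$.}
Otherwise there is an orbit $z_1=c,\dots,z_n$ in $\ol B_{r_*}$ such that both images of $z_n$ lie outside $\ol B_{r_*}$. We show by downward induction that each $z_j$ is joined to $\C-\ol B_{r_*}$ by a path of length at most $8/\beta$ in $\C-K_c$.

For $z_n$ we move radially outwards. Both functions $s\mapsto|c\pm sz_n^\beta|$ are convex and are larger at $s=1$ than at $s=0$. So they increase for $s\geq1$, and the path avoids $K_c$.

Given the path for $z_{j+1}$, prolong it radially until it reaches $|w|=4$. The result has length less than $4$, avoids $K_c$, and stays within distance $o(1)$ of the ray $\{tz_{j+1}:t\geq1\}$. By $(\ast)$, its points satisfy $|w-c|>1/2$ and $|2c-w|>3/2$. In particular, neither $w$ nor $\rho_c(w)$ lies in $K_c$. Hence the lift of this path by $\f_c^{-1}$ starting at $z_j$ avoids $K_c$. The lift has length at most $8/\beta$. It ends at a point $z$ with $|z|^\beta\geq4-r_*>r_*^\beta$, which completes the induction.

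For $j=1$ we obtain $c\notin\wh{K_c}$, contradicting $c\in X$.

\step{Step 2: expansion.}
By Step 1, each $c\in Z$ has exactly one bounded orbit $z_1(c)=c,z_2(c),\ldots$, and this orbit lies in the annulus $1\le|z|\le r_*$. By uniqueness and compactness, the functions $z_j$ are continuous on $Z$.

Let $T\subset Z$ be connected, and put $D_j=\diam z_j(T)$. By $(\ast)$, the number $1-z_{j+1}/c$ has positive real part. Therefore
$$z_j^p/c^2=(1-z_{j+1}/c)^2$$
is never a negative real number. Taking $j=1$, we see that $\arg c$ varies by at most $2\pi/(p-2)$ on $T$. It follows that $\arg z_j$ varies by at most $C/\beta$ on $T$, and so $D_j\le C/\beta$ for every $j$.

Thus, for $c\in T$, the values $z_{j+1}-c$ lie in a small disk at distance at least $1/2$ from $0$. Since $T$ is connected, $z_j=(z_{j+1}-c)^{1/\beta}$ on $T$ for a single branch of the root on that disk. The derivative of this branch is at most $2/\beta$ in modulus. Hence
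$$D_j\le\frac2\beta\,(D_{j+1}+D_1)\le\frac4\beta\,\sup_iD_i\qquad\text{for all }j.$$
For $\beta>4$ this forces $D_1=0$, so $T$ has at most one point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bdry} for $q=2$]
Choose $p_0\geq5$ so that Lemmas \ref{cross} and \ref{td} hold for $p\geq p_0$. The first lemma gives $X\cap\partial M_\beta\subset Z$, and the second finishes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{B} and \ref{C}.}
We use the following classical theorem \cite[Chapter I, \S12]{Why}: \emph{if a continuum fails to be locally connected at some point, then it fails to be locally connected at every point of some nondegenerate subcontinuum.}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{conn} and Lemma \ref{disk}, $M_\beta$ is a continuum which contains a disk. By Theorem \ref{lc}, it is locally connected at every point outside $X\cap\partial M_\beta$. By Theorem \ref{bdry}, the latter set contains no nondegenerate continuum. Hence $M_\beta$ is locally connected.

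Every nonempty relatively open subset of $M_\beta$ contains a nondegenerate continuum, and hence a point outside $X\cap\partial M_\beta$. All pairs in \eqref{pairs} have $p\geq5$, so by Theorem \ref{interior} such a point lies in the closure of $\inte M_\beta$. Therefore $\inte M_\beta$ is dense in $M_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The first assertion follows from Theorem \ref{bdry}, since $M_{\beta,0}\subset X$. The compact set $\partial M_\beta$ separates the plane, so it is not totally disconnected. Hence it is not contained in $M_{\beta,0}$.
\end{proof}

\appendix
\section{List of symbols}\label{symbols}

\begin{enumerate}[noitemsep,label=$\alph*.$]
\item $\f_c$ is the correspondence \eqref{family}, $\beta=p/q$, and $K_c$ is the filled Julia set. The sets $M_\beta$ and $M_{\beta,0}$ are the connectedness locus and the Multibrot set (Section 1).
\item $\omega=e^{2\pi i/q}$ and $\zeta=e^{2\pi i/p}$. The map $\rho_c$ is the rotation by $2\pi/q$ about $c$, $r(c)$ is the largest root of $t^\beta=t+|c|$, and $\wh A$ is the hull of $A$ (Section 2).
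\item $E_m(c)$ are the nested approximations of $K_c$, and $\Omega=\mathcal P-M_\beta$. For $c\in\Omega$, $S_c$ is the hull of the first separated $E_m(c)$ (Section 2).
\item $F_j$ is the normalised difference $x-\rho_c^j(y)$, and $\Lambda_j$ is its canonical logarithm (Section 3).
\item $X=\{c:c\in\wh{K_c}\}$. Near a parameter of $M_\beta-X$, the maps $\phi_{i,c}$ are the inverse branches, $x_\sigma(c)$ are the points of $K_c$, and the zeros of the functions $G_{j,\sigma,\tau}$ make up $M_\beta$ (Section 4).
\end{enumerate}

\end{document}
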